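\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\B{\mathbb B}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Dom{\mathcal D}
\def\eps{\varepsilon}
\def\dbar{\bar\partial}
\def\st{;\;}
\DeclareMathOperator{\spec}{spec}

\begin{document}
\title[Undecidability for elliptic boundary problems]
{Undecidability for elliptic boundary problems on the disc and on conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether the Dirichlet problem in the unit disc for a
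strongly elliptic system with coefficients in $\Q[y_1,y_2]$ is uniquely solvable, or whether
the associated parabolic problem is exponentially stable. The existence of sectors of minimal
growth is shown to be undecidable for parameter-elliptic Dirichlet problems on a fixed
three-dimensional conic manifold.
\end{abstract}

\subjclass[2020]{Primary: 35J57; Secondary: 03D35, 58J32, 58J50, 35K51}
\keywords{Resolvents, Dirichlet problem, conical singularities, Fredholm alternative,
undecidability}

\maketitle

\section{Introduction}

For an elliptic boundary value problem on a smooth compact manifold, sectors of minimal growth
are detected by conditions on the principal symbols, see Agmon \cite{Agmon}. These conditions
are semialgebraic. If the domain and the coefficients are given by polynomials over $\Q$, they
can therefore be checked by Tarski's decision procedure \cite{Tarski}.

Krainer \cite{Krainer} extended Agmon's theorem to manifolds with boundary and conical
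singularities, following the boundaryless case in \cite{GKM2}. His theorem has one further
hypothesis, a resolvent condition for a model problem on an infinite cone, which takes the
place of the Shapiro--Lopatinsky condition at the conical point. Hypotheses of this kind also
underlie the later results on the bounded $H_\infty$-calculus \cite{CSS,RSS}, and they have
been reformulated geometrically in \cite{GKM3}. They have been verified for particular
operators such as the Laplacian, but no general method for checking them is known.

We show that there can be no such method. This is not a defect of the hypothesis, because the
existence of a sector of minimal growth is itself undecidable. The source of the difficulty is
the cross-section of the cone, and so we are led to a result about the classical smooth theory:
it is undecidable which case of the Fredholm alternative holds for a Dirichlet problem with
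polynomial coefficients in the unit disc.

For coefficients that are arbitrary computable numbers or functions, such a statement would be
trivial. Here each problem is specified by finitely many integers. Undecidability theorems of
this type for differential equations go back to Adler \cite{Adler} and Denef and Lipshitz
\cite{DL}; see also Paramonov \cite{Paramonov} and the survey \cite{Poonen}. They concern
equations without an ellipticity assumption. A typical device is an Euler operator
$p(x_1\partial_1,\dots,x_k\partial_k)$, which annihilates the monomials whose exponents solve
the Diophantine equation $p=0$. In spectral theory, Cubitt, P\'erez-Garc\'{\i}a, and Wolf
\cite{CPW} proved that the spectral gap of a spin system is undecidable in the infinite volume
limit. Recently Korda \cite{Korda} proved Arnold's conjecture that stability is undecidable for
nonlinear polynomial vector fields. In contrast, our problems on the disc are linear and
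uniformly elliptic, have analytic data, and have compact resolvent.

In Section~\ref{sec-Machines} we encode register machines in linear functional equations whose
substitutions are contracting affine maps. In Section~\ref{sec-Realization} these equations are
converted, without any approximation, into coercive Dirichlet problems.
Section~\ref{sec-Disc} draws the consequences for the spectrum on the disc, and
Sections~\ref{sec-Model} and~\ref{sec-Resolvents} treat cone operators. Let
$\D=\{y\in\R^2\st |y|<1\}$ and $\Lambda=\{\lambda\in\C\st\Re\lambda\le0\}$. Our main results,
Theorems~\ref{DiscTheorem}, \ref{PencilTheorem}, and~\ref{ConeTheorem}, are summarized as
follows.

\medskip

\noindent
{\bfseries Theorem:} {\itshape Let $S\subset\N_0$ be recursively enumerable. All operators
below are taken with Dirichlet boundary conditions.
\begin{enumerate}[a)]
\item An algorithm computes from $n\in\N_0$ a second order system $L_n$ on $\D$, of size
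independent of $n$ and with coefficients in $\Q[y_1,y_2]$, such that
$$
\spec(L_n)\cap\Lambda=\emptyset \ \text{ if } n\in S,\qquad
\spec(L_n)\cap\Lambda=\{0\} \ \text{ if } n\notin S .
$$
The principal parts of the $L_n$ can be taken as close to $-\Delta$ as we please.
\item There is a single pencil $L-\lambda B$ on $\D$ with coefficients in $\Q[y_1,y_2]$, where
$L$ is strongly elliptic of second order and $B$ has first order, such that $2^n\pi$ is an
eigenvalue if and only if $n\notin S$.
\item An algorithm computes from $n\in\N_0$ a second order cone operator $A_n$ on the spindle
$\{(x,x')\in[0,1]\times\R^2\st |x'|\le x(1-x)\}$, whose coefficients are matrices of fixed size
of rational functions over $\Q$. Each $A_n$ is $c$-elliptic with parameter in $\Lambda$ and has
only one realization, which is Fredholm of index zero. If $n\in S$, then $\Lambda$ is a sector
of minimal growth for $A_n$. If $n\notin S$, then every complex number is an eigenvalue
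of $A_n$.
\end{enumerate}}

\medskip

Let $S$ be nonrecursive. By a), unique solvability of $L_nU=f$ is undecidable, and so is
exponential stability of $\partial_tU+L_nU=0$. Thus parabolic systems admit no analogue of the
Routh--Hurwitz test. By c), in the presence of conical points it is even undecidable whether
the parabolic problem is well posed.

The main obstacle in the proof is that elliptic problems are smoothing. They give access to
composition with contractions, whereas a computation must be able to increase its registers as
well as decrease them. We store the registers in the frequency of a Fourier mode, and let every
step divide the frequency by a large integer $q$ that is invisible to the machine. The initial
function contains modes divisible by arbitrarily high powers of $q$, so every finite computation
is carried to its end by some mode. This transcendental function is in turn generated from
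rational data by a contracting equation.

Our results concern systems with variable coefficients, and the degrees of the coefficients of
$L_n$ grow with $n$. We make no claim about scalar equations.

Throughout, $z=y_1+iy_2$, $\partial=\partial_z$, and $\dbar=\partial_{\bar z}$, so that
$\Delta=4\partial\dbar$. We work over $\Q(i)$. Separating real and imaginary parts replaces an
operator $L$ by one over $\Q$ that is unitarily equivalent to $L\oplus\overline L$, and this
preserves all assertions of the theorem.

\begin{definition}
$\Lambda$ is a sector of minimal growth for a closed operator $A$ in a Hilbert space if
$A-\lambda$ is bijective for all large $\lambda\in\Lambda$, and
$\|(A-\lambda)^{-1}\|=O(|\lambda|^{-1})$ there.
\end{definition}

\section{Register machines and dilation equations}
\label{sec-Machines}

A register machine has $r$ registers with contents in $\N_0$, and states $1,\dots,d$. Let
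$p_1=2,p_2,\dots,p_r$ be the first $r$ primes. We use the arithmetic coding of Minsky
\cite{Minsky} and Conway \cite{Conway}: an integer $m\ge1$ represents the contents
$(n_1,\dots,n_r)$ if $n_j$ is the exponent of $p_j$ in $m$. The machine halts when it reaches
the state $d$. Every state $s<d$ carries one instruction of one of the following types, where
$p\in\{p_1,\dots,p_r\}$:
\begin{enumerate}[(I)]
\item Replace $m$ by $pm$ and go to the state $s'$.
\item If $p\mid m$, replace $m$ by $m/p$ and go to $s'$. Otherwise go to $s''$.
\end{enumerate}
Every partial recursive function is computed by a register machine, see \cite{Minsky,SheStu}.
Given a recursively enumerable set $S\subset\N_0$, we apply this to the identity map of $S$.
We thus fix a machine that, started in state $1$ with contents $(n,0,\dots,0)$, halts if and
only if $n\in S$, and in that case halts with contents $(n,0,\dots,0)$.

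\begin{definition}
Let $\delta\in\Q$, $0<\delta\le\frac14$. A \emph{$\delta$-system} with $\ell$ equations and $J$
terms is an equation
\begin{equation}\label{Dilation}
F(z)=\sum_{j=1}^JC_jF(\varphi_j(z))+R(z),\qquad \varphi_j(z)=b_j+a_j(z-b_j),
\end{equation}
for $F:\overline\D\to\C^\ell$. Here $R$ is a vector of rational functions without poles in
$\overline\D$, the $C_j$ are constant matrices, all data are defined over $\Q(i)$, and
\begin{equation}\label{Small}
|a_j|\le\delta^2,\qquad |b_j|\le\delta,\qquad J\sum_{j=1}^J\|C_j\|^2\le\delta^4 .
\end{equation}
Norms of matrices are Euclidean operator norms.
\end{definition}

Every map $z\mapsto az+a'$ with $|a|\le\delta^2$ and $|a'|\le\delta/2$ is an admissible
$\varphi_j$. Since $\sum\|C_j\|\le\delta^2$ and $|\varphi_j|\le\frac12$ on $\overline\D$,
a $\delta$-system has exactly one continuous solution, given by a Neumann series. It is
holomorphic in $\D$, and \eqref{Dilation} extends it holomorphically to a neighborhood of
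$\overline\D$. We denote its first component by $F_1$.

\begin{proposition}\label{Encoding}
Let $S$ and $\delta$ be given.
\begin{enumerate}[i)]
\item An algorithm computes from $n\in\N_0$ a $\delta$-system, with $\ell$ and $J$ independent
of $n$, for which $F_1$ is constant. This constant is positive if $n\in S$, and zero otherwise.
\item Let $\varrho=2/\delta$. There is a $\delta$-system for which
$F_1(z)=\sum_{m\ge1}\gamma_me^{2\pi im\varrho z}$, uniformly on $\overline\D$, where
$\gamma_{2^n}\ne0$ if and only if $n\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
For i) put $m_0=2^n$ and $P=p_1\cdots p_r$. For ii) put $m_0=1$ and $P=p_2\cdots p_r$. Let
$q\ge p_r/\delta^2$ be an integer coprime to $p_1\cdots p_r$, and let $\eps\in(0,1)$ be
rational. Both will be fixed in the last step.

\emph{Step 1: The machine.} Let $\mathcal W$ be the Banach space of series
$f(\zeta)=\sum_{m\ge1}\hat f_me^{2\pi im\zeta}$ with finite norm
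$\sum|\hat f_m|e^{2\pi m\varrho}$. They converge uniformly for $\Im\zeta\ge-\varrho$. The average
$$
E_kf(\zeta)=\frac1k\sum_{j=0}^{k-1}f(\zeta+j/k)
$$
retains the modes with $k\mid m$ and removes all others. Define an operator $T=(T_{s's})$ on
$\mathcal W^d$ as follows. If $s$ carries an instruction of type (I), let
$$
T_{s's}f(\zeta)=(E_qf)(p\zeta/q).
$$
If $s$ carries an instruction of type (II), let
$$
T_{s's}f(\zeta)=(E_{pq}f)\bigl(\zeta/(pq)\bigr),\qquad
T_{s''s}f(\zeta)=\bigl((E_q-E_{pq})f\bigr)(\zeta/q),
$$
the two being added if $s'=s''$. All other entries are zero. Let $\mathbf e_s$ be the unit
vectors of $\C^d$. Then $T$ annihilates $e^{2\pi im\zeta}\mathbf e_s$ if $s=d$ or $q\nmid m$.
Otherwise
$$
T\bigl(e^{2\pi im\zeta}\mathbf e_s\bigr)=e^{2\pi i(\tilde m/q)\zeta}\mathbf e_{\tilde s},
$$
where $(\tilde s,\tilde m)$ is the configuration that follows $(s,m)$. As $\tilde m/q\le m$, we
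have $\|T\|\le1$ for the sum norm on $\mathcal W^d$.

\emph{Step 2: The input.} Let $\tau=m_0\varrho+1$ and
$$
f^0(\zeta)=4\pi^2\sum_{k\ge1,\ (k,P)=1}ke^{-2\pi k\tau}e^{2\pi ikm_0\zeta}\in\mathcal W .
$$
The vector $f=\sum_{t\ge0}\eps^{t+1}T^t(f^0\mathbf e_1)$ has nonnegative Fourier coefficients
and satisfies
\begin{equation}\label{MachineEq}
f=\eps Tf+\eps f^0\mathbf e_1 .
\end{equation}
The instructions do not affect divisibility by powers of $q$, and division by $q$ does not
affect the contents of the registers. Hence the $m$-th coefficient of the last component $f_d$
is positive if and only if there are $t\ge0$ and $k$ coprime to $P$ such that the machine,
started at $(1,km_0)$, halts after $t$ steps at $(d,mq^t)$.

In case i), each $km_0$ represents $(n,0,\dots,0)$. So $f_d=0$ if $n\notin S$. If $n\in S$ and
the machine needs $t$ steps, the choice $k=q^t$ shows that $f_d(0)>0$.

In case ii), each $k$ represents some $(n',0,\dots,0)$. The machine halts if and only if
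$n'\in S$, and then it halts at $(d,k)$. So the coefficient of $f_d$ with index $2^n$ is
positive if and only if $n\in S$.

\emph{Step 3: Generating the input.} Recall that
$$
G(\zeta):=\sum_{k\in\Z}(\zeta+k)^{-2}=-4\pi^2\sum_{k\ge1}ke^{2\pi ik\zeta},\qquad\Im\zeta>0 .
$$
On $1$-periodic functions, $\prod_{p\mid P}(1-E_p)$ is a linear combination of the translations
by $j/P$, $0\le j<P$, with rational coefficients $\chi_j$, and $|\chi_j|\le1$. Therefore
$$
f^0(\varrho z)=-\sum_{j=0}^{P-1}\chi_jG(\omega_j(z)),\qquad
\omega_j(z)=m_0\varrho z+i\tau+j/P .
$$
Choose an integer $K\ge(\tau+1)/\delta^2$ and put $\Phi(z)=\sum_{|k|>K}(Kz+k)^{-2}$. This
function is holomorphic near $\overline\D$, and
\begin{equation}\label{InputEq}
f^0(\varrho z)=-\sum_{j=0}^{P-1}\chi_j\Bigl(\Phi\bigl(\omega_j(z)/K\bigr)
+\sum_{|k|\le K}(\omega_j(z)+k)^{-2}\Bigr).
\end{equation}
The rational terms have no poles in $\overline\D$, since $\Im\omega_j\ge1$ there. As $q$ is odd,
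the numbers $qk+j$ with $|k|>K$ and $|j|<q/2$ run exactly once through the integers of modulus
greater than $K'=qK+(q-1)/2$. Thus
\begin{equation}\label{Herglotz}
\Phi(z)=q^{-2}\sum_{|j|<q/2}\Phi\Bigl(\frac zq+\frac j{qK}\Bigr)
+\sum_{K<|k|\le K'}(Kz+k)^{-2},
\end{equation}
again with no poles in $\overline\D$. This is a truncated form of the multiplication formula
used in Herglotz's treatment of the cotangent, see \cite{AZ}.

\emph{Step 4: The system.} Our unknowns are $\Phi(z)$ and the $f_s(\varrho z)$. The equations
are \eqref{Herglotz}, and \eqref{MachineEq} with \eqref{InputEq} inserted. In case ii) we list
$f_d(\varrho z)$ first. In case i) we prefix one more unknown $F_1$ and the equation
$F_1(z)=\eps f_d(0)$, whose substitution is $\varphi\equiv0$.

By the choice of $q$, $\varrho$, and $K$, all substitutions have the form $az+a'$ with
$|a|\le\delta^2$ and $|a'|\le\delta/2$. Give each scalar term its own index $j$. Then
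$J\le c_0q$, where $c_0$ depends only on the machine. The $q$ matrices coming from
\eqref{Herglotz} have norm $q^{-2}$, and the others have norm at most $\eps$. Hence
$$
J\sum\|C_j\|^2\le c_0q^{-2}+c_0^2q^2\eps^2 .
$$
We obtain \eqref{Small} by taking first $q$ large and then $\eps$ small, independently of $n$.
All data of the system are given by the explicit formulas above.
\end{proof}

\section{Realization of dilation equations by Dirichlet problems}
\label{sec-Realization}

By a \emph{polynomial operator} we mean a system
$Q=\sum_{|\alpha|\le2}Q_\alpha(y)\partial_y^\alpha$ with entries of the $Q_\alpha$ in
$\Q(i)[y_1,y_2]$. Its domain in $L^2(\D)$ is $H^2\cap H^1_0$. We put
$|Q|=\sum_\alpha\|Q_\alpha\|_{C^1(\overline\D)}$. The letter $C$ denotes absolute constants.
In particular, they do not depend on the size of the matrices.

Integration by parts and Poincar\'e's inequality give an absolute constant $\delta_1>0$ such
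that $|M+\Delta|\le\delta_1$ implies
\begin{equation}\label{Coercive}
\Re(Mw,w)\ge\tfrac12\|\nabla w\|^2\ge2\|w\|^2,\qquad w\in H^1_0 .
\end{equation}
Such an $M$ is strongly elliptic and bijective, and $H^1_0$-solutions of $Mw=g$ are smooth on
$\overline\D$ if $g$ is.

The next lemma says that composition with an affine contraction changes a holomorphic function
only by derivatives of functions that vanish on the boundary. It rests on writing the
contraction as a product of two involutions of the complexified boundary circle, each of which
exchanges the two points on a characteristic line. For real characteristics, this construction
is due to John \cite{John}.

\begin{lemma}\label{Composition}
Let $|b|,|\mu|,|\nu|\le\frac14$, and put
$$
\eta=\frac{\bar z}{1-b\bar z},\qquad Y=(1-b\bar z)^2\dbar,\qquad
X=Y-\mu\partial,\qquad X'=\partial-\nu Y .
$$
For every $h$ holomorphic near $\overline\D$ there are $v,v'\in H^1_0(\D)$ such that
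$$
h-Xv=h(b+\mu\eta),\qquad h-Xv-X'v'=h\bigl(b+\mu\nu(z-b)\bigr).
$$
\end{lemma}

\begin{proof}
Let $\xi=z-b$. On polynomials in $\xi$ and $\eta$ we have $\partial=\partial_\xi$ and
$Y=\partial_\eta$. Moreover, $\xi\eta=1$ on $\partial\D$. Let $D_k(t,\mu)$ be the Dickson
polynomial, defined by $D_k(s+\mu/s,\mu)=s^k+(\mu/s)^k$. For $k\ge1$ set
$$
W_k^\mu(\xi,\eta)=\frac{D_k(\xi+\mu\eta,\mu)-\xi^k-(\mu\eta)^k}{k\mu}.
$$
This is a polynomial in $(\xi,\eta,\mu)$ because $D_k(t,0)=t^k$. It vanishes for $\xi\eta=1$,
and
$$
(\partial_\eta-\mu\partial_\xi)W_k^\mu=\xi^{k-1}-(\mu\eta)^{k-1}.
$$
So for $h=\xi^{k-1}$ we may take $v=W_k^\mu(\xi,\eta)$ and $v'=\mu^{k-1}W_k^\nu(\eta,\xi)$.
This proves the lemma for polynomials $h$.

On $H^1_0$ we have $\|\nabla v\|=2\|\partial v\|=2\|\dbar v\|$. Since
$\frac9{16}\le|1-b\bar z|^2\le\frac{25}{16}$, both $\|Xv\|$ and $\|X'v\|$ are equivalent to
$\|\nabla v\|$. The arguments $b+\mu\eta$ and $b+\mu\nu\xi$ lie in $\D$. The general case
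therefore follows by approximating $h$ uniformly on $\overline\D$ by polynomials.
\end{proof}

\begin{proposition}\label{Realization}
Let $\delta$ be smaller than a suitable absolute constant. From a $\delta$-system one can
compute a polynomial operator $M$ of size $2\ell J+1$, a vector $g$ of polynomials over $\Q(i)$,
and a rational number $\theta>0$, such that
$$
|M+\Delta|\le C\delta\le\delta_1,\qquad \sup_\D|g|\le\delta,
$$
and such that the first component of $w^*=M^{-1}g$ satisfies $-\Delta w^*_1=4\theta F_1$.
\end{proposition}

\begin{proof}
Let $X_j,X_j'$ be the operators of Lemma~\ref{Composition} for $b=b_j$, $\mu=\delta$, and
$\nu=a_j/\delta$. The unknown is $w=(w_1,v_1,\dots,v_J,v_1',\dots,v_J')$, where $w_1$ is scalar
and the $v_j,v_j'$ take values in $\C^\ell$. Let $Z=(1-\sum C_j)^{-1}$, so that $\|Z\|\le2$,
and abbreviate
$$
\Theta w=-Z\sum_{j=1}^JC_j\bigl(\delta X_jv_j+X_j'v_j'\bigr),\qquad h=ZR+\Theta w .
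$$
Consider the equations
\begin{equation}\label{System}
\begin{aligned}
-\Delta w_1-4\delta h_1&=0,\\
4\delta^{-1}\partial\bigl(h-\delta X_jv_j\bigr)&=0,\qquad j=1,\dots,J,\\
4\dbar\bigl(h-\delta X_jv_j-X_j'v_j'\bigr)&=0,\qquad j=1,\dots,J.
\end{aligned}
\end{equation}
They have the form $M_0w=g_0$, where $M_0$ is a polynomial operator and $g_0$ is a vector of
rational functions of $z$ without poles in $\overline\D$.

We claim that $|M_0+\Delta|\le C\delta$. The operators $\Delta-4\partial X_j$,
$\Delta-4\dbar X_j'$, and $4\delta\dbar X_j$ have norm at most $C\delta$, and they do not couple
different indices $j$. The coefficients of $\Theta$ have $C^2$-norm at most
$C(\sum\|C_j\|^2)^{1/2}$, and $\Theta$ occurs in $2J+1$ block rows with a factor of at most
$4/\delta$. Its contribution is thus at most $C\delta^{-1}(J\sum\|C_j\|^2)^{1/2}\le C\delta$.
This proves the claim.

We next exhibit the solution. Apply Lemma~\ref{Composition} to the components of $F$. We obtain
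$v_j,v_j'\in H^1_0$ such that $F-\delta X_jv_j$ is antiholomorphic and
$$
F-\delta X_jv_j-X_j'v_j'=F\circ\varphi_j .
$$
Inserting this in \eqref{Dilation} gives $F=ZR+\Theta w$, that is, $h=F$. Hence the last two
lines of \eqref{System} hold. The first line holds if $w_1\in H^1_0$ is defined by
$-\Delta w_1=4\delta F_1$. By \eqref{Coercive}, this $w$ is the only solution in $H^1_0$.

It remains to clear denominators. Let $Q_0(z)$ be a common denominator of $g_0$ without zeros in
$\overline\D$. Multiplying it by a sufficiently long Taylor polynomial of $1/Q_0$, we get a
polynomial $Q$ with $\|Q-1\|_{C^1(\overline\D)}\le\delta$. Such a $Q$ is found by a finite
search, because the Taylor series converges in a larger disc. Put $M=QM_0$ and $g=tQg_0$ with
$t>0$ rational and small, and let $\theta=t\delta$.
\end{proof}

From now on let $\psi=1-|y|^2$. As $-\Delta\psi=4$, Propositions~\ref{Encoding}~i)
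and~\ref{Realization}, applied with a smaller $\delta$, give the following result. It shows that
one cannot decide whether a component of the solution of a coercive problem vanishes.

\begin{theorem}\label{ZeroTest}
Let $S$ be recursively enumerable, and let $0<\delta\le\delta_1$ be rational. An algorithm
computes from $n$ a polynomial operator $M=M_n$ of size independent of $n$, and a polynomial
vector $g=g_n$, with $|M+\Delta|\le\delta$ and $\sup_\D|g|\le\delta$, such that $w^*=M^{-1}g$
satisfies
$$
w^*_1=c_n\psi,\qquad c_n>0 \ \text{ if } n\in S,\qquad c_n=0 \ \text{ if } n\notin S .
$$
\end{theorem}

\section{The spectrum on the disc}
\label{sec-Disc}

We now produce the right-hand side $g$ from the kernel of an additional equation. Let
$$
H=-\Delta+2y\cdot\nabla-4,\qquad \Gamma=1-\tfrac12y\cdot\nabla,
$$
so that $H\psi=0$ and $\Gamma\psi=1$. The operator $H$ is selfadjoint for the inner product
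$(u,v)_*=\int_\D u\bar v\,e^{-|y|^2}dy$. Since $\psi>0$, its lowest eigenvalue is $0$, and this
eigenvalue is simple. Hence
\begin{equation}\label{Gap}
\|u\|_{H^1}^2\le C(Hu,u)_*\quad\text{if } u\in H^2\cap H^1_0 \text{ and } (u,\psi)_*=0 .
\end{equation}
With $M$ and $g$ from Theorem~\ref{ZeroTest}, define
\begin{equation}\label{Ln}
L_n\binom uw=\binom{Hu+\delta w_1}{Mw-g\,\Gamma u}.
\end{equation}
This is a polynomial operator whose principal part differs from $-\Delta$ by at most $\delta$.
By G\aa rding's inequality it has compact resolvent, and $-L_n$ generates an analytic semigroup.

\begin{theorem}\label{DiscTheorem}
Let $\delta$ be smaller than a suitable absolute constant. If $n\in S$, then
$\spec(L_n)\cap\Lambda=\emptyset$. Thus the Dirichlet problem for $L_n$ is uniquely solvable,
and $e^{-tL_n}$ decays exponentially. If $n\notin S$, then $\spec(L_n)\cap\Lambda=\{0\}$.
\end{theorem}

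\begin{proof}
We have
\begin{equation}\label{Quasimode}
L_n(\psi,w^*)=(\delta c_n\psi,0),
\end{equation}
so $0$ is an eigenvalue if $n\notin S$. Conversely, let $(u,w)$ be an eigenvector with
eigenvalue $\lambda\in\Lambda$. Write $u=\alpha\psi+u'$ with $(u',\psi)_*=0$, and
$w=\alpha w^*+w'$. Then
\begin{align*}
(H-\lambda)u'+\delta w'_1&=\alpha(\lambda-\delta c_n)\psi,\\
(M-\lambda)w'&=g\,\Gamma u'+\lambda\alpha w^* .
\end{align*}
Pair the first equation with $\psi$ and with $u'$ in $(\cdot,\cdot)_*$. Using \eqref{Gap} and
$\Re\lambda\le0$, we get
$$
|\alpha|\,|\lambda-\delta c_n|+\|u'\|_{H^1}\le C\delta\|w'\| .
$$
Pair the second equation with $w'$. By \eqref{Coercive} we have $\|w^*\|\le C\delta$ and
$$
\|w'\|\le C\delta\bigl(\|u'\|_{H^1}+|\alpha|\,|\lambda|\bigr).
$$
Since $\Re\lambda\le0\le c_n$, we have $|\lambda|\le|\lambda-\delta c_n|$. Therefore
$\|w'\|\le C\delta^2\|w'\|$. For small $\delta$ it follows that $w'=0$, $u'=0$, and
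$\alpha(\lambda-\delta c_n)=0$. Now $\alpha\ne0$, so $\lambda=\delta c_n$, which forces
$\lambda=c_n=0$.
\end{proof}

\begin{corollary}
Let $S$ be recursively enumerable and nonrecursive.
\begin{enumerate}[i)]
\item No computable function $\beta:\N_0\to\N$ satisfies $\|L_n^{-1}\|\le\beta(n)$ whenever
$L_n$ is invertible.
\item If ZFC is consistent, then for some $n$ the homogeneous Dirichlet problem for $L_n$ has a
nonzero solution, but ZFC does not prove this.
\end{enumerate}
\end{corollary}

\begin{proof}
Given such a $\beta$, equation \eqref{Quasimode} would give $c_n\ge1/(\delta\beta(n))$ for
$n\in S$. The Neumann series for \eqref{Dilation} computes $c_n$ to any prescribed accuracy, so
we could decide whether $n\in S$. This proves i).

For $n\in S$, the halting computation and Theorem~\ref{DiscTheorem} furnish a proof that $L_n$
is injective. If ii) failed, then $\N_0\setminus S$ would be the set of those $n$ for which ZFC
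proves that $L_n$ is not injective. This set is recursively enumerable, so $S$ would be
recursive.
\end{proof}

\begin{remark}
Unique solvability can always be certified when it holds, so the problem is exactly as hard as
the halting problem. Indeed, let $L$ be a polynomial operator whose principal part is within
$\delta_1$ of $-\Delta$. It has index zero, and G\aa rding's inequality gives a computable bound
for the $H^1_0$-norm of the unit vectors in $\ker L^*$. By Poincar\'e's inequality on small
squares, we can list finitely many rational step functions $f_k$ such that each of these unit
vectors is within $\frac14$ of some $f_k$ in $L^2$. Polynomial multiples of $\psi$ are dense in
$H^2\cap H^1_0$, because $\Delta$ maps them onto the polynomials. Hence $L$ is invertible if and
only if for each $k$ there is a vector $U_k$ of polynomials over $\Q(i)$ with
$\|L(\psi U_k)-f_k\|<\frac14$. One can search for such $U_k$.
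\end{remark}

A whole recursively enumerable set can also be stored in the spectrum of one problem.

\begin{theorem}\label{PencilTheorem}
Let $S$ be recursively enumerable. There are a strongly elliptic polynomial operator $L$ and a
polynomial operator $B$ of first order such that $L-2^n\pi B$ is injective if and only if
$n\in S$. If $S\ne\emptyset$, the eigenvalues of the pencil $L-\lambda B$ form a discrete set.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{Realization} to the system of Proposition~\ref{Encoding}~ii), with
$\delta$ small. Let $b=1/\varrho$ and $Y=(1-b\bar z)^2\dbar$. We take unknowns $(u,w,v_0,v,v')$,
all scalar except $w$, and write $k=\dbar v_0-Yv$ and $k'=k-\partial v'$. The pencil is given by
the equations
\begin{gather*}
Hu=k',\qquad Mw=g\,\Gamma u,\qquad -4(\partial-2i\varrho\lambda)\dbar v_0=\Delta w_1,\\
4\partial k=0,\qquad 4\dbar k'=0 .
\end{gather*}
Its principal part is block lower triangular, and the diagonal blocks are within $C\delta$ of
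$-\Delta$. After conjugation by a constant rational diagonal matrix the other blocks are small,
so the pencil is strongly elliptic. Since
$$
4(\partial-2i\varrho\lambda)\dbar=e^{2i\varrho\lambda z}\,\Delta\,e^{-2i\varrho\lambda z},
$$
the last four equations determine $w,v_0,v,v'$ uniquely and linearly from $u$.

For any $u$, the resulting $k'$ is constant. Indeed, $k\in L^2$ is antiholomorphic, and
$\bar z^j=-\partial(\psi\bar z^{j-1})$ for $j\ge1$. Hence $k-k(0)$ lies in the closed subspace
$\partial H^1_0$ of $L^2$, and uniqueness of $v'$ gives $k'=k(0)$. Pairing $Hu=k'$ with $\psi$
now shows that every solution of the full system has $k'=0$ and $u\in\C\psi$. Consequently
$\lambda$ is an eigenvalue if and only if the constant $k'$ belonging to $u=\psi$ vanishes.

For $u=\psi$ we have $w=w^*$ and
$$
v_0=\theta\bigl(\bar z-z^{-1}\bigr)e^{2i\varrho\lambda z}
\int_0^ze^{-2i\varrho\lambda s}F_1(s)\,ds .
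$$
The function $\dbar v_0$ is holomorphic near $\overline\D$. Lemma~\ref{Composition} with
$\mu=\nu=0$ gives
$$
k'=(\dbar v_0)(b)=\theta\varrho^{-1}e^{2i\lambda}
\int_0^1e^{-2i\lambda\zeta}F_1(\zeta/\varrho)\,d\zeta .
$$
The last integral is an entire function of $\lambda$, and its value at $2^n\pi$ is
$\gamma_{2^n}$.
\end{proof}

\section{A family of cone operators and its model problem}
\label{sec-Model}

Let $\B=[0,1]\times\overline\D$ with coordinates $(x,y)$, and let $\rho=x(1-x)$. The map
$(x,y)\mapsto(x,\rho y)$ exhibits $\B$ as the blow-up of the spindle at its two conical points.
We use the $b$-density $dx\,dy/\rho$. The space $H^2_b$ consists of the functions whose
derivatives of order at most two with respect to $\rho\partial_x$ and $\partial_y$ lie in
$L^2_b$. As in \cite{Krainer}, second order cone operators
$A\in\rho^{-2}\operatorname{Diff}_b^2(\B)$ act in $\rho^{-1}L^2_b=L^2(\rho\,dx\,dy)$.

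Freezing the coefficients of $x^2A$ at $x=0$ gives the model operator $A_\wedge$ on
$\R_+\times\D$, and similarly at $x=1$. It acts in $L^2(x\,dx\,dy)$. We call $\alpha\in\C$ an
\emph{indicial root} if $A_\wedge(x^\alpha\phi(y))=0$ at one of the two ends for some smooth
$\phi\ne0$ that vanishes on $\partial\D$. In the terminology of \cite{Krainer}, this means that
$-i\alpha$ lies in the boundary spectrum.

Let $\Dom$ be the subspace of $\rho H^2_b$ defined by the Dirichlet condition on
$(0,1)\times\partial\D$. Let $\Dom_\wedge$ be the corresponding subspace of $\mathcal K^{2,1}$.
Its elements lie in $xH^2_b$ near $x=0$, and for $x\ge1$ their derivatives of order at most two
with respect to $\partial_x$ and $x^{-1}\partial_y$ lie in $L^2(x\,dx\,dy)$.

We need the following special case of Krainer's results.

\begin{theorem}\label{KrainerThm}
Assume that the Dirichlet problem for $A$ is $c$-elliptic with parameter in $\Lambda$, and that
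there are no indicial roots with $|\Re\alpha|\le1$.
\begin{enumerate}[i)]
\item The minimal and maximal domains of $A$ both equal $\Dom$, and those of $A_\wedge$ equal
$\Dom_\wedge$. The operator $A$ is Fredholm on $\Dom$. For $\lambda\in\Lambda\setminus\{0\}$,
the operator $A_\wedge-\lambda$, taken over both ends, is Fredholm on $\Dom_\wedge$ with the
same index as $A$.
\item If $A_\wedge-\lambda$ is bijective on $\Dom_\wedge$ for all $\lambda\in\Lambda$ with
$|\lambda|=1$, then $\Lambda$ is a sector of minimal growth for $A_\wedge$ and for $A$.
\end{enumerate}
\end{theorem}

For i) see Propositions 4.6, 5.10, 6.8, and 6.11 of \cite{Krainer}. The minimal domains are the
stated weighted spaces because no root has $\Re\alpha=1$, see Kondrat'ev \cite{Kondratev}. Part
ii) is Proposition 5.14 together with Theorem 8.1 of \cite{Krainer}.

Let $M$, $g$, $w^*$, and $c_n$ be as in Theorem~\ref{ZeroTest}, with $\delta$ small. By
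\eqref{Coercive} and \eqref{Gap} there is an absolute constant $\kappa\in\N$ such that
\begin{equation}\label{Kappa}
\kappa\,\Re(Mw,w)\ge13\|w\|^2,\qquad
\kappa(Hu,u)_*\ge13\|u\|_*^2\quad\text{if }(u,\psi)_*=0 .
\end{equation}
Put $P_\beta=-\rho^\beta\partial_x^2\rho^{-\beta}$ and
\begin{equation}\label{An}
A_n\begin{pmatrix}u\\w\\v\end{pmatrix}=
\begin{pmatrix}
P_2u+\kappa\rho^{-2}Hu\\
P_2w+\kappa\rho^{-2}(Mw-g\,\Gamma u)\\
P_{-3}v+\kappa\rho^{-2}(Hv-w_1)
\end{pmatrix}.
\end{equation}
Then $\rho^2A_n$ is totally characteristic and has polynomial coefficients. It is invariant under
$x\mapsto1-x$, so it suffices to study the model operator at $x=0$. This is given by \eqref{An}
with $x$ in place of $\rho$. The model of $P_\beta$ is
$$
P_{\beta,\wedge}=x^{-2}p_\beta(x\partial_x),\qquad
p_\beta(\alpha)=-(\alpha-\beta)(\alpha-\beta-1).
$$
The exponents are chosen so that the first row of the model problem has a kernel and the last
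row has a cokernel. The constant $c_n$ couples the two.

\begin{lemma}\label{Hypotheses}
For every $n$, the operator $A_n$ satisfies the assumptions of Theorem~\ref{KrainerThm} and has
index zero.
\end{lemma}

\begin{proof}
The off-diagonal terms of \eqref{An} have order less than two. Hence the $c$-principal symbol is
$\xi^2+\kappa|\eta|^2$, up to a perturbation of size $C\kappa\delta|\eta|^2$. For small $\delta$
it has positive definite real part. Integration by parts on the half-line shows that the
boundary symbol with parameter $\lambda\in\Lambda$ has no nonzero decaying solution with zero
boundary value. By homotopy to the scalar symbol, the dimension of the space of decaying
solutions equals the size of the system. So the Dirichlet problem is $c$-elliptic with parameter
in $\Lambda$.

The indicial family is block triangular with diagonal entries $p_2(\alpha)+\kappa H$,
$p_2(\alpha)+\kappa M$, and $p_{-3}(\alpha)+\kappa H$. For $|\Re\alpha|\le1$ we have
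$p_2(\alpha)\ne0$ and
$$
\Re p_2(\alpha)=(\Im\alpha)^2-(\Re\alpha-2)(\Re\alpha-3)\ge-12 .
$$
Moreover, $p_{-3}(\alpha)=p_2(-\alpha)$. By \eqref{Kappa} all three entries are invertible in
this strip.

These arguments remain valid while we deform $M$ linearly to $-\Delta$ and the off-diagonal terms
to zero. Hence the deformation runs through Fredholm operators on $\Dom$. Expanding in
eigenfunctions of $H$ and $-\Delta$, we decompose the final operator, its kernel, and its
cokernel according to the ordinary differential operators
$$
P_\beta+\tau\rho^{-2}:\rho H^2_b([0,1])\to\rho^{-1}L^2_b([0,1]).
$$
Such a Fuchsian operator has index $2k_+-2$, where $k_+$ is the number of its exponents
$\beta+\frac12\pm(\frac14+\tau)^{1/2}$ that exceed $1$. For $\tau\ge13$ we have $k_+=1$. There
remain two summands with $\tau=0$. One has $\beta=2$ and index $2$, and the other has $\beta=-3$
and index $-2$. The total index is zero.
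\end{proof}

\begin{proposition}\label{ModelProp}
Let $\lambda\in\Lambda\setminus\{0\}$. Then $A_{n,\wedge}-\lambda$ is injective on $\Dom_\wedge$
if and only if $c_n\ne0$.
\end{proposition}

\begin{proof}
Write $\lambda=-k^2$ with $\Re k>0$. If $c_n=0$, then $x^2e^{-kx}(\psi,w^*,0)$ lies in the
kernel.

Now let $c_n\ne0$, and let $(u,w,v)$ be in the kernel. For $\beta\in\{2,-3\}$ and
$W\in\Dom_\wedge$, integration by parts in $x$ gives
$$
\Re\int_0^\infty(P_{\beta,\wedge}W,W)\,x\,dx
=\int_0^\infty\bigl(\|x\partial_xW\|^2-6\|W\|^2\bigr)\frac{dx}x,
$$
for either of our two inner products on $\D$. With \eqref{Kappa} this shows that
\begin{enumerate}[(1)]
\item $P_{2,\wedge}+\kappa x^{-2}M-\lambda$ is injective, and
\item $P_{\beta,\wedge}+\kappa x^{-2}H-\lambda$ is injective on the functions with
$(W(x,\cdot),\psi)_*=0$ for all $x$.
\end{enumerate}
By (2) and the first row, $u=u_0(x)\psi$, where $(x^{-2}u_0)''=k^2x^{-2}u_0$. Thus
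$u_0=ax^2e^{-kx}$ for some $a\in\C$. By (1) and the second row, $w=u_0w^*$, so that
$w_1=c_nu_0\psi$. By (2) and the third row, $v=v_0(x)\psi$, and $\phi=x^3v_0$ satisfies
$$
-\phi''+k^2\phi=\kappa c_na\,x^3e^{-kx}.
$$
Since $v\in\Dom_\wedge$, both $\phi$ and $\phi'$ tend to zero as $x\to0$, and they grow at most
polynomially as $x\to\infty$. Multiplying by $e^{-kx}$ and integrating, we obtain
$$
0=\kappa c_na\int_0^\infty x^3e^{-2kx}\,dx=\frac{6\kappa c_na}{(2k)^4}.
$$
Hence $a=0$, and $u$ and $w$ vanish. Finally, $\phi$ solves the homogeneous equation with zero
Cauchy data, so $v=0$.
\end{proof}

\section{Resolvents}
\label{sec-Resolvents}

\begin{theorem}\label{ConeTheorem}
Let $S$ be recursively enumerable, and let $A_n$ be the cone operator \eqref{An} in
$\rho^{-1}L^2_b(\B)$ under the Dirichlet condition. It is $c$-elliptic with parameter in
$\Lambda$, and its only realization has domain $\Dom$ and index zero.
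\begin{enumerate}[i)]
\item If $n\in S$, then $\Lambda$ is a sector of minimal growth for $A_{n,\wedge}$ and for
$A_n$. In particular, $-A_n$ generates an analytic semigroup.
\item If $n\notin S$, then every $\lambda\in\Lambda\setminus\{0\}$ is an eigenvalue of
$A_{n,\wedge}$, and every $\lambda\in\C$ is an eigenvalue of $A_n$. In particular, $A_n$ has no
ray of minimal growth, and $-A_n$ generates no strongly continuous semigroup.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertions are Lemma~\ref{Hypotheses} and Theorem~\ref{KrainerThm}~i).

Let $n\in S$ and $\lambda\in\Lambda\setminus\{0\}$. The operator $A_{n,\wedge}-\lambda$ is
Fredholm of index zero, and it is injective by Proposition~\ref{ModelProp}. So it is bijective,
and Theorem~\ref{KrainerThm}~ii) gives i).

Let $n\notin S$. The assertion about $A_{n,\wedge}$ is Proposition~\ref{ModelProp}. Given
$\lambda\in\C$, choose $\phi\ne0$ on $[0,1]$ with $-\phi''=\lambda\phi$. Then
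$U=\rho^2\phi(x)\,(\psi,w^*,0)$ belongs to $\Dom$. Since $H\psi=0$, $Mw^*=g=g\,\Gamma\psi$, and
$w_1^*=0$, we have $A_nU=\lambda U$.
\end{proof}

For nonrecursive $S$ we conclude that the model cone hypothesis of \cite{Krainer} is
undecidable, and that no other condition that characterizes minimal growth can be decidable.
This happens although there is no choice of domain to be made, and although the closed critical
strip is known to be free of indicial roots.

\begin{remark}
The location of the indicial roots is undecidable as well. With $L_n$ from \eqref{Ln}, the cone
operator $\rho^{-2}\bigl(-(\rho\partial_x)^2+L_n\bigr)$ has the indicial family $L_n-\alpha^2$.
By Theorem~\ref{DiscTheorem}, the line $\Re\alpha=0$ is free of roots if and only if $n\in S$.
This is Kondrat'ev's condition \cite{Kondratev} for the Dirichlet problem to be Fredholm from
$H^2_b$ to $\rho^{-2}L^2_b$.
\end{remark}

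\end{document}
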